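\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\En}{\mathcal E_\nabla}
\newcommand{\Bn}{\mathcal B_\nabla}
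\newcommand{\Man}{\mathsf{Man}}
\newcommand{\Cart}{\mathsf{Cart}}
\newcommand{\Thin}{\mathsf{Thin}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Shv}{\mathsf{Shv}_\infty}
\newcommand{\Grb}{\mathsf{Grb}}
\newcommand{\GMan}{G\text{-}\mathsf{Man}}
\newcommand{\GGrb}{G\text{-}\mathsf{Grb}}
\newcommand{\GBGrb}{G\text{-}\mathsf{BGrb}}
\newcommand{\GBun}{G\text{-}\mathsf{Bun}}
\newcommand{\HG}{\widehat H_G}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\bL}{\mathbf L}
\newcommand{\ul}{\underline}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Equivariant gerbe connections in all degrees]{Equivariant gerbe connections for all Lie groups and in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

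\begin{document}

\begin{abstract}
Let $G$ be any Lie group, with any smooth action on a manifold $M$. We prove that $G$-equivariant $p$-gerbes on $M$, with full or partial equivariant connection, are equivalent to the corresponding $p$-gerbes on the differential quotient stack of $M$. In particular, differential equivariant cohomology classifies equivariant gerbe connections in every degree. Park and Redden proved this classification for compact $G$ and $p=1$. The main new ingredient is a derived form of a theorem of Freed and Hopkins: the sheaf of $\fg$-valued 1-forms has no higher cohomology with coefficients in differential forms. As an application, we compute the cohomology of the differential quotient stack with coefficients in $k$-forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An equivariant gerbe connection on a $G$-manifold $M$ can be described in two ways. In the first model, due to Meinrenken \cite{Mei}, one takes a bundle gerbe with connection, makes the cover and the line bundle equivariant, and replaces forms by equivariant forms. In the second, one takes an ordinary gerbe with connection on the differential quotient stack $\En G\times_GM$. This is a rule which turns a principal $G$-bundle with connection over a manifold $X$, together with an equivariant map to $M$, into a gerbe with connection on $X$.

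For compact $G$, Park and Redden \cite{PR} proved that the two models are equivalent 2-groupoids, whose isomorphism classes form the differential equivariant cohomology group $\HG^3(M)$ of \cite{Red1,KT}. Their proof builds on Sti\'enon \cite{Sti} and Tu--Xu \cite{TX}. It uses that every equivariant gerbe has a connection and that equivariant gerbes are classified by $H^3_G(M;\Z)$. Both statements fail for $G=\R^2$ (Example \ref{Ex:Heis}). For principal bundles with connection, Redden \cite{Red2} had proved the analogous equivalence for every Lie group. For $p$-gerbes with $p>1$, the second model is proposed in \cite[\S5.3]{PR} as a definition.

This paper removes the restrictions on the group and on the degree. It also treats \emph{$k$-connections} for $0\le k\le p+1$, in which only the connection forms of degree at most $k$ are given. Thus $k=0$ means no connection and $k=p+1$ means a full one. We write $\GGrb^p_k(M)$ for the $(p+1)$-groupoid built from equivariant covers, invariant transition functions and equivariant forms.

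There are two main results. The first, Theorem \ref{Thm:Main}, says that for \emph{every} Lie group $G$, \emph{every} $G$-manifold $M$, and all $p\geq0$ and $0\le k\le p+1$, there is a natural equivalence
\begin{equation}\label{Eq:Intro1}
\GGrb^p_k(M)\xrightarrow{\ \simeq\ }\Grb^p_k(\En G\times_GM).
\end{equation}
In particular $\pi_0\,\GGrb^p_{p+1}(M)\cong\HG^{p+2}(M)$. Theorem \ref{Thm:Bundle} gives the same conclusion for the bundle gerbe 2-groupoid and the functor used in \cite{PR}.

For full connections, \eqref{Eq:Intro1} follows by descent from the computation by Freed and Hopkins \cite{FH} of the differential forms on the sheaf $\Om^1\otimes\fg$. For the other values of $k$ one must also know the higher cohomology of that sheaf. The second result, Theorem \ref{Thm:Vanishing}, says that there is none:
\begin{equation}\label{Eq:Intro2}
H^q\big((\Om^1\otimes\fg)\times N;\,\Om^k\big)=0\qquad(q>0)
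\end{equation}
for all $k$ and all manifolds $N$. As a consequence (Theorem \ref{Thm:Hodge}),
\[
H^q(\En G\times_GM;\Om^k)\cong\bigoplus_{2a+b=k}H^q_{\sm}\big(G;S^a\fg^*\otimes\Om^b(M)\big),
\]
where the right side is smooth group cohomology. The case $q=0$ is the Freed--Hopkins theorem; see also \cite[Chapter 15]{ADH}. We know of no earlier computation for $q>0$.

The difficulty in \eqref{Eq:Intro2} is that a cocycle on the site of manifolds need not depend continuously on the forms and maps at which it is evaluated. We recover enough continuity by extending cocycles to families over small totally disconnected spaces, where infinite series can be summed. The summation technique is adapted from the theory of solid abelian groups of Clausen and Scholze \cite{CS}.

Section \ref{Sec:Back} fixes notation and Section \ref{Sec:Defn} defines the equivariant models. Section \ref{Sec:Stack} compares them with gerbes on the quotient stack. The proof of \eqref{Eq:Intro2} occupies Section \ref{Sec:Vanishing}, which does not depend on Sections \ref{Sec:Defn} and \ref{Sec:Stack}. Section \ref{Sec:Appl} gives applications. All gerbes have band $S^1$.

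\section{Background and conventions}\label{Sec:Back}

Manifolds and Lie groups are finite-dimensional and second countable, and $\N=\{0,1,\dots\}$.

\subsection{Sheaves and their cohomology}
Let $\Shv$ be the $\infty$-category of sheaves of $\infty$-groupoids on the site $\Man$ of manifolds. We write $\mathbb L$ for sheafification and $\Gamma$ for the Dold--Kan functor. General references are \cite{Lur,ADH}.

A sheaf is determined by its restriction to the full subcategory $\Cart$ of the spaces $\R^m$. If an abelian sheaf $F$ has no higher cohomology on any $\R^m$, then the Eilenberg--MacLane presheaves of $F$ are already sheaves on $\Cart$. For every simplicial presheaf $\cX$ we then have
\begin{equation}\label{Eq:Cart}
H^q(\cX;F)=\Ext^q_{\Cart}(\Z[\cX],F),
\end{equation}
with $\Ext$ taken in abelian \emph{presheaves}. This applies to $F=\Om^k$.

The symbol $S^1$ denotes the sheaf of smooth circle-valued functions, while $\Z$, $\R$ and $\R/\Z$ used as coefficients denote constant sheaves. Cohomology with constant coefficients is invariant under smooth homotopies $\cX\times\R\to\cY$.

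Consider the Deligne complex
\[
\cD(k)=\big(S^1\xrightarrow{d}\Om^1\xrightarrow{d}\cdots\xrightarrow{d}\Om^k\big),
\]
with $S^1$ in degree $0$. For $0\le k\le p+1$, the $p$-gerbes with $k$-connection on $\cX\in\Shv$ (cf.\ \cite{BS}) form the $(p+1)$-groupoid
\[
\Grb^p_k(\cX):=\Shv\big(\cX,\mathbb L\Gamma(\cD(k)[p+1])\big),\qquad
\pi_i\Grb^p_k(\cX)=H^{p+1-i}(\cX;\cD(k)).
\]
For $p=0$ and $p=1$ we use the standard identifications with $S^1$-bundles and bundle gerbes.

\subsection{The differential quotient stack}
Put $\cA=\Om^1\otimes\fg$, on which $G$ acts by gauge transformations. For a $G$-manifold $M$ we abbreviate
\[
\cQ(M):=\En G\times_GM\simeq(\cA\times M)\hq G,\qquad \Bn G=\cQ(\pt).
\]
As in \cite{Red1}, but for arbitrary $G$, set $\HG^{n}(M):=H^{n-1}(\cQ(M);\cD(n-1))$. Equivariant forms are taken in the Cartan model
\[
\Om^k_G(M)=\bigoplus_{2a+b=k}\big(S^a\fg^*\otimes\Om^b(M)\big)^G,
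\]
which is naturally isomorphic to the Weil model.

\begin{thm}[{Freed--Hopkins \cite[Theorems 7.19, 7.28]{FH}}]\label{Thm:FH}
For a finite-dimensional vector space $W$ and a manifold $N$,
\[
H^0\big((\Om^1\otimes W)\times N;\Om^*\big)=\Lambda W^*\otimes SW^*\otimes\Om^*(N),
\]
where $\Lambda W^*$ is generated by the components of the tautological 1-form and $SW^*$ by their differentials. For a $G$-manifold $M$, the Weil homomorphism is an isomorphism of complexes $\Om^*_G(M)\cong H^0(\cQ(M);\Om^*)$.
\end{thm}

In \cite{FH} the group has finitely many components. The general case follows from that of the identity component by taking $\pi_0G$-invariants. We also have $H^0(\cQ(M);S^1)=C^\infty(M,S^1)^G$, because a map $\cA\times M\to S^1$ is determined by its values on points and $\cA(\pt)=0$.

The sheaf $\cA$ is contracted by $(\alpha,t)\mapsto t\alpha$. Comparing $G^\bullet\times\cA\times M$ with $G^\bullet\times M$ shows that $H^*(\cQ(M);A)$ is Borel cohomology $H^*_G(M;A)$ for constant $A$.

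\section{The higher groupoid of equivariant gerbe connections}\label{Sec:Defn}

\subsection{The definition}
Give $\GMan$ the topology whose coverings are the jointly surjective countable families of equivariant submersions, and let $\mathbb L_G$ be the associated sheafification. A \emph{$G$-cover} is an equivariant surjective submersion. On this site consider the complex
\[
\cD_G(k)=\big(C^\infty(-,S^1)^G\xrightarrow{d}\Om^1_G\xrightarrow{d_G}\cdots\xrightarrow{d_G}\Om^k_G\big).
\]

\begin{defn}
For $0\le k\le p+1$, the $(p+1)$-groupoid of \emph{$G$-equivariant $p$-gerbes with $k$-connection} on $M$ is
\[
\GGrb^p_k(M):=\big(\mathbb L_G\Gamma(\cD_G(k)[p+1])\big)(M).
\]
\end{defn}

By Verdier's hypercovering theorem, an object is represented by a hypercover $Y_\bullet\to M$ in $\GMan$, a function $A_0\in C^\infty(Y_{p+1},S^1)^G$, and forms $A_j\in\Om^j_G(Y_{p+1-j})$ for $1\le j\le k$. These satisfy $\delta A_0=0$ and $\delta A_j=\pm d_GA_{j-1}$.

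\begin{lemma}\label{Lem:Local}
Suppose a map between presheaves of $n$-groupoids on $\GMan$ is an equivalence on each $G\times\R^m$, where $G$ acts on the first factor. Then its sheafification is an equivalence.
\end{lemma}
\begin{proof}
Every $G$-manifold is covered by the maps $G\times U\to M$, $(g,u)\mapsto gu$, where $U\cong\R^m$ runs through an atlas. So the map is an isomorphism on all homotopy sheaves, which suffices for truncated objects.
\end{proof}

\subsection{Bundle gerbes}
Let $\GBun_0(Y)$ be the groupoid of equivariant $S^1$-bundles on $Y$, and let $\GBun_1(Y)$ be the groupoid of such bundles with invariant connection. Both are stacks on $\GMan$: bundles and connections descend along surjective submersions, and equivariance descends with them.

We define 2-groupoids $\cT_k(Y)$ of trivial gerbes. For $k=0,1$ there is one object, with automorphism groupoid $\GBun_k(Y)$. The objects of $\cT_2(Y)$ are the forms $B\in\Om^2_G(Y)$. The morphisms from $B_1$ to $B_2$ form the full subgroupoid of $\GBun_1(Y)$ on which the equivariant curvature is $B_2-B_1$.

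For a $G$-cover $Y\to M$, let $\Desc(Y;\cT_k)$ be the 2-groupoid of descent data. When $k=2$, an object consists of $B\in\Om^2_G(Y)$, a bundle $L\in\GBun_1(Y^{[2]})$ with equivariant curvature $\delta B$, and an associative multiplication on $L$.

\begin{defn}[cf.\ \cite{Mei,PR,NS}]
An object of $\GBGrb_k(M)$ is a $G$-cover $Y\to M$ together with an object of $\Desc(Y;\cT_k)$. A 1-morphism is a $G$-cover $Y'\to Y_1\times_MY_2$ together with a 1-morphism in $\Desc(Y';\cT_k)$. A 2-morphism is a 2-morphism of descent data over a common refinement, and two of these are identified if they agree on a further refinement.
\end{defn}

For $k=2$ and $k=0$ these are the 2-groupoids denoted $\GGrb_\nabla(M)$ and $\GGrb(M)$ in \cite[\S3.1]{PR}, whose definition makes sense for any $G$.

\section{Gerbes on the quotient stack}\label{Sec:Stack}

The comparison rests on the following theorem, which is proved in Section \ref{Sec:Vanishing}.

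\begin{thm}\label{Thm:Vanishing}
Let $W$ be a finite-dimensional real vector space and $N$ a manifold. Then
$H^q\big((\Om^1\otimes W)\times N;\Om^k\big)=0$ for all $q>0$ and $k\ge0$.
\end{thm}

\subsection{The functor between the two models}

\begin{lemma}\label{Lem:Sheaf}
For $\mathcal F\in\Shv$, the presheaf $M\mapsto\Shv(\cQ(M),\mathcal F)$ is a sheaf on $\GMan$. Moreover, $\cQ(G\times N)\simeq\cA\times N$.
\end{lemma}
\begin{proof}
Submersions have local sections, so $M$ is the colimit in $\Shv$ of the \v Cech nerve of any covering. The nerve is a diagram of $G$-objects, and $(\cA\times-)\hq G$ preserves colimits. This proves the first claim. For the second, $G$ acts freely on $\cA\times G\times N$, with slice $\cA\times\{e\}\times N$.
\end{proof}

By Theorem \ref{Thm:FH}, $\cD_G(k)(M)$ is the complex of global sections of $\cD(k)$ over $\cQ(M)$. The map from sections to derived sections gives
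\begin{equation}\label{Eq:PreMap}
\Gamma\big(\cD_G(k)(M)[p+1]\big)\longrightarrow\Grb^p_k(\cQ(M)).
\end{equation}
The target is a sheaf in $M$, so this map extends canonically to
\begin{equation}\label{Eq:Phi}
\Phi\colon\GGrb^p_k(M)\longrightarrow\Grb^p_k(\cQ(M)).
\end{equation}
To describe $\Phi$ concretely, let $X\to\cQ(M)$ be given by a bundle with connection $(P,\Theta)$ and an equivariant map $f\colon P\to M$. For a $G$-cover $Y\to M$ we have
\begin{equation}\label{Eq:Pullback}
X\times_{\cQ(M)}\cQ(Y)\simeq(f^*Y)/G.
\end{equation}
Thus $\Phi$ pulls the data back along $f$, divides by $G$, and applies the Weil homomorphism of $\Theta$ to all forms.

\subsection{Proof of equivalence}

\begin{prop}\label{Prop:Local}
The map \eqref{Eq:PreMap} is an equivalence for $M=G\times\R^m$.
\end{prop}
\begin{proof}
Here $\cX:=\cQ(M)\simeq\cA\times\R^m$ is smoothly contractible. We must show that the complex of sections of $\cD(k)$ over $\cX$ computes $H^i(\cX;\cD(k))$ for $i\le p+1$.

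First let $k=p+1$. By Theorem \ref{Thm:FH}, the de Rham complex of $\cX$ is a resolution of $\R$. So the complex of sections has cohomology $\R/\Z$ in degree $0$, has cohomology $\Om^{k+1}_{\cl}(\cX)$ in degree $k$ via $d$, and is otherwise exact. The exact triangle
\begin{equation}\label{Eq:Triangle}
\R/\Z\longrightarrow\cD(k)\xrightarrow{\ d\ }\Om^{k+1}_{\cl}[-k]
\end{equation}
and the contractibility of $\cX$ identify $H^i(\cX;\cD(k))$, for $i\le k$, with the same groups by the same maps.

For general $k$, Theorem \ref{Thm:Vanishing} says that each $\Om^j$ is acyclic on $\cX$. So is $S^1$, by contractibility and the sequence $0\to\Z\to\Om^0\to S^1\to0$. A bounded complex of acyclic sheaves computes its own hypercohomology.
\end{proof}

\begin{thm}\label{Thm:Main}
Let $G$ be a Lie group and $M$ a $G$-manifold. For all $p\ge0$ and $0\le k\le p+1$, the functor
\[
\Phi\colon\GGrb^p_k(M)\longrightarrow\Grb^p_k(\En G\times_GM)
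\]
is an equivalence of $(p+1)$-groupoids. In particular, there is a natural isomorphism of abelian groups $\pi_0\,\GGrb^p_{p+1}(M)\cong\HG^{p+2}(M)$.
\end{thm}
\begin{proof}
Combine Proposition \ref{Prop:Local} with Lemmas \ref{Lem:Local} and \ref{Lem:Sheaf}. The map is additive because it comes from a map of complexes.
\end{proof}

\begin{thm}\label{Thm:Bundle}
Let $G$ be a Lie group and $M$ a $G$-manifold. For $k=0,1,2$ there is a natural equivalence of 2-groupoids
\[
\GBGrb_k(M)\xrightarrow{\ \simeq\ }\Grb^1_k(\En G\times_GM).
\]
For $k=2$ it is the functor of \cite[\S4.1]{PR}. Hence Meinrenken's equivariant bundle gerbe connections are classified by $\HG^3(M)$.
\end{thm}
\begin{proof}
An equivariant $S^1$-bundle $L\to Y$ gives an $S^1$-bundle $\cQ(L)\to\cQ(Y)$. An invariant connection is an element of $\Om^1(L)^G=\Om^1(\cQ(L))$. It therefore gives a connection on $\cQ(L)$, whose curvature is the equivariant curvature. We obtain maps
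\[
\GBun_k(Y)\to\Grb^0_k(\cQ(Y)),\qquad k=0,1,
\]
of stacks on $\GMan$. Equivariant bundles on $G\times\R^m$ are trivial, so there these maps agree with \eqref{Eq:PreMap}. By Lemma \ref{Lem:Local} they are equivalences for all $Y$. (For $k=1$ this is a case of \cite{Red2}.)

Write $\mathcal G(Y)=\Grb^1_k(\cQ(Y))$. Morphisms between trivial gerbes on a manifold are $S^1$-bundles, with connection if $k\geq1$, and with curvature $B_2-B_1$ if $k=2$. This description is natural, so it also holds on $\cQ(Y)$. By the previous paragraph, the evident functor $\cT_k(Y)\to\mathcal G(Y)$ is fully faithful, that is, an equivalence on morphism groupoids. Limits preserve this property. Hence for every $G$-cover the functor
\begin{equation}\label{Eq:Desc}
\Desc(Y;\cT_k)\longrightarrow\Desc(Y;\mathcal G)\simeq\mathcal G(M)
\end{equation}
is fully faithful. Its essential image consists of the objects whose restriction to $Y$ comes from $\cT_k(Y)$.

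The functors \eqref{Eq:Desc} commute with refinement, so they define $\GBGrb_k(M)\to\mathcal G(M)$. It also follows that refinement induces equivalences on morphism groupoids of descent data. So a morphism groupoid of $\GBGrb_k(M)$ is equivalent to the one computed on the single cover $Y_1\times_MY_2$, and our functor is fully faithful. For essential surjectivity, take $Y$ to be a disjoint union of spaces $G\times\R^m$ and apply Proposition \ref{Prop:Local}. Finally, \eqref{Eq:Pullback} shows that the image of a gerbe, evaluated on $(P,\Theta,f)$, is obtained by applying $\Theta^*f^*$. This is the definition used in \cite{PR}.
\end{proof}

\begin{rem}
For full connections, the proofs of Theorems \ref{Thm:Main} and \ref{Thm:Bundle} use only the first case of Proposition \ref{Prop:Local}. They are then independent of Section \ref{Sec:Vanishing}.
\end{rem}

\section{Cohomology of the sheaf of connections}\label{Sec:Vanishing}

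We now prove Theorem \ref{Thm:Vanishing}. Most of the work goes into its linear version, Proposition \ref{Prop:Linear}, which says that all $\Ext$ groups from $\Om^1$ to smooth functions vanish.

By \eqref{Eq:Cart} we may work with presheaves throughout. A \emph{complex} will mean a non-negatively graded chain complex of presheaves of $\Q$-vector spaces, and tensor products of presheaves are over $\Q$. (Expressions such as $\Om^1\otimes W$, with $W$ a finite-dimensional real vector space, keep their usual meaning.) The letters $E$ and $F$ denote Fr\'echet spaces.

\subsection{Rapid families}
Call a non-empty compact ultrametric space \emph{thin} if, for some $C$, it is covered by $O(r^{-C})$ balls of radius $r$ as $r\to0$. Let $\Thin$ be the category of thin spaces and H\"older maps of any positive exponent. It has finite products.

Every thin space is isomorphic to a closed subset of $\{0,1\}^\N$, where sequences that first differ at $m$ have distance $2^{-m}$. Indeed, label the closed balls of radius $2^{-2^j}$ by binary words of length $C'2^j$, and send a point to the concatenation of its labels. This map is bi-H\"older onto its image.

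A map $f\colon Z\to E$ from a compact metric space is \emph{rapid} if
\[
\|f(z)-f(z')\|=O\big(\dist(z,z')^n\big)
\]
for every $n$ and every continuous seminorm. Rapid maps form a Fr\'echet space $\ul E(Z)$, and $\ul E$ is a presheaf on $\Thin$. The inequality $\min(a,b)^2\le ab$, applied to double differences, gives
\begin{equation}\label{Eq:Exp}
\ul E(Z\times Z')=\ul{E'}(Z),\qquad E'=\ul E(Z').
\end{equation}

Let $\Fam$ be the category of pairs $(X,Z)$ with $X\in\Cart$ and $Z\in\Thin$. A morphism $(X,Z)\to(X',Z')$ consists of a H\"older map $Z\to Z'$ and a rapid map $Z\to C^\infty(X,X')$. These compose as families of maps, and the chain rule shows that composites are rapid. The category $\Fam$ contains $\Cart$ and $\Thin$ as full subcategories. It carries the presheaves
\[
\cO_E(X,Z)=\ul{C^\infty(X,E)}(Z),\qquad \Om^j_{\rel}(X,Z)=\ul{\Om^j(X)}(Z).
\]
On $\Thin$ we have $\cO_E=\ul E$. The presheaf $\cO:=\cO_\R$ is represented by $(\R,\pt)$.

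\begin{defn}
A complex $K$ on $\Cart$, $\Thin$ or $\Fam$ is \emph{null} if $\Ext^*(K,\cO_E)=0$ for all $E$. A map with null cone is an \emph{$\cO$-equivalence}.
\end{defn}

\begin{lemma}\label{Lem:Null}\
\begin{enumerate}
\item Null complexes are closed under cones, retracts, homotopy colimits, and tensor products with arbitrary complexes.
\item A complex $K$ on $\Fam$ is null if $K(X,-)$ is null on $\Thin$ for every $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only the last claim needs proof, and it suffices to tensor with $\Q[S]$ for an object $S$. By \eqref{Eq:Exp}, $\cO_E(-\times S)=\cO_{E'}$ with $E'=\cO_E(S)$. Thus $\Ext^*(K\otimes\Q[S],\cO_E)=\Ext^*(K,\cO_{E'})$.

(2) The restriction $j_X^*K=K(X,-)$ has the exact left adjoint
\[
(j_{X!}K')(X',Z)=\Q\big[\ul{C^\infty(X',X)}(Z)\big]\otimes K'(Z).
\]
If $K'$ is null, then $j_{X!}K'$ is null by adjunction, and each $j_{X'}^*j_{X!}K'$ is null by (1). The functors $j_X^*$ are exact and jointly faithful. So the comonad $\bigoplus_Xj_{X!}j_X^*$ gives a resolution of $K$, all of whose terms are null.
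\end{proof}

We need two more tools. For a presheaf $A$ of commutative monoids, let $B^jA$ be the $j$-fold bar construction. Its terms are finite powers of $A$, and for $j\ge1$ it is objectwise a $K(A^{\mathrm{gp}},j)$. Below degree $2j$, the reduced rational homology of this space is $A^{\mathrm{gp}}\otimes\Q$, placed in degree $j$. So for any presheaf of sets $\cY$,
\begin{equation}\label{Eq:Stable}
\Ext^q\big(\Q[\cY]\otimes A^{\mathrm{gp}},\cO_E\big)\cong\Ext^{q+j}\big(\Q[\cY]\otimes\widetilde\Q[B^jA],\cO_E\big)\qquad(0\le q<j).
\end{equation}

Next, let $U$ be a finite-dimensional vector space whose coordinates have weights in $\N$. Let $C=\bigoplus_iC^\infty(U,E)u_i$ be a finite sum, where the symbols $u_i$ also have weights in $\N$. Let $\rho_\lambda$ be the operator on $C$ which multiplies each coordinate or symbol of weight $j$ by $\lambda^j$.

\begin{lemma}\label{Lem:Scaling}
For each $r$ there is a decomposition $C=C_0\oplus\dots\oplus C_r\oplus C_{>r}$, where $C_j$ consists of the homogeneous elements of weight $j$. These are polynomial in the coordinates of positive weight. For $j\le r$, the operator $\rho_{1/2}-2^{-j}$ is invertible on $C_{>r}$. Linear maps commuting with $\rho_{1/2}$ respect the decomposition.
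\end{lemma}
\begin{proof}
Expand $\rho_\lambda c$ in $\lambda$ at $0$ by Taylor's theorem, and let $C_{>r}$ consist of those $c$ with $\rho_\lambda c=O(\lambda^{r+1})$. On $C_{>r}$ the series $\sum_n(2^j\rho_{1/2})^n$ converges, which gives the inverse. The last claim holds because $C_j$ is the kernel of $\rho_{1/2}-2^{-j}$, and $C_{>r}$ is the image of the product of these operators.
\end{proof}

\begin{lemma}\label{Lem:QO}
The inclusion of the constant presheaf $\Q\to\cO$ is an $\cO$-equivalence on $\Fam$.
\end{lemma}
\begin{proof}
The terms of $B^j\cO$ are represented by finite-dimensional vector spaces. By \eqref{Eq:Stable}, $\Ext^q(\cO,\cO_E)$ is therefore the cohomology in degree $q+j$ of the cosimplicial space $C^\infty(B^j\R,E)$, for $j>q$. The operator $\rho_{1/2}$ acts on this $\Ext$ group as $1/2$. By Lemma \ref{Lem:Scaling}, only the linear cochains contribute. They give $E$ for $q=0$ and zero for $q>0$. The resulting isomorphism $\operatorname{Hom}(\cO,\cO_E)\cong E$ is evaluation at $1$, and $\Q$ is the projective presheaf $\Q[\pt]$.
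\end{proof}

\subsection{Tensor products over thin spaces}
In this subsection all presheaves are on $\Thin$. The operator $1-\sigma$, the truncation argument and the use of binary expansions below are modelled on \cite{CS}.

A \emph{gauge} is a nondecreasing function $w\colon\N\to\R$ with $w(n)\ge n+1$ and $w(n+1)/w(n)\to1$. Note that $\log w(n)=o(n)$. Gauges form a directed set, since a product of gauges is a gauge. Every non-negative sequence $\ell_n=o(n)$ is bounded by some $\log w(n)$: take the least concave majorant of $\ell_n+\log(n+1)$.

A gauge defines an ultrametric on $\Z^\N$, in which sequences that first differ at $n$ have distance $1/w(n)$. Let $e_n$ be the $n$-th unit sequence and put $e_\infty=0$. The subspace $\N_w=\{e_0,e_1,\dots,e_\infty\}$ is thin, and we identify it with $\N\cup\{\infty\}$. Define
\[
P_w=\Q[\N_w]/\Q[\infty].
\]
This presheaf is projective, and
\[
\operatorname{Hom}(P_w,\ul E)=s_w(E):=\{(a_n)\in E^\N: (w(n)^ia_n)_n\text{ is bounded for every }i\}.
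\]
In formulas for maps out of $P_w$, the letter $n$ in $[n]$ stands for a H\"older map $Z\to\N_w$. The formula is applied at each point of $Z$, with value $0$ where $n=\infty$.

Let $\sigma$ be the shift $e_n\mapsto e_{n+1}$. We record its two relevant properties on $s_w(E)$.
\begin{itemize}
\item The map $(a_n)\mapsto(a_n-a_{n+1})$ is bijective, with inverse $b\mapsto(\sum_{i\ge n}b_i)_n$. Thus $1-\sigma\colon P_w\to P_w$ is an $\cO$-equivalence.
\item The map $(a_n)\mapsto(a_n-2a_{n+1})$ has kernel $\{(2^{-n}a_0)\}\cong E$. It has the right inverse $b\mapsto(-\sum_{i<n}2^{i-n}b_i)_n$, which preserves $s_w(E)$ because $w(n+1)/w(n)\to1$.
\end{itemize}

We shall calculate in the derived category with the $\cO$-equivalences inverted, where $\Ext^*(-,\ul E)$ is still defined. A map $h\colon P_w\otimes K\to K'$ has there a \emph{sum}
\[
\textstyle\sum h:=h\circ\big((1-\sigma)\otimes1\big)^{-1}\circ([0]\otimes1)\colon K\longrightarrow K'.
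\]
If $h=H\circ((1-\sigma)\otimes1)$, then the sum telescopes: $\sum h=H([0]\otimes-)$.

\begin{prop}\label{Prop:Digits}
The inclusion $\Q\to\ul\R$ is an $\cO$-equivalence on $\Thin$.
\end{prop}
\begin{proof}
Let $D_w(Z)$ be the group of H\"older maps $d\colon Z\to\Z^\N$ with $\sup_{n,z}|d_n(z)|<\infty$. Let $D'_w(Z)$ be the subgroup on which $\sup_z\sum_n|d_n(z)|<\infty$.

\emph{Step 1: the map $P_w\to D'_w\otimes\Q$, $[n]\mapsto e_n$, is an $\cO$-equivalence.}
Let $S_r\subset\Z^\N$ be the set of non-negative sequences with sum at most $r$. Addition identifies $S_r$ isometrically with the quotient of $\N_w^r$ by the symmetric group $\Sigma_r$. So $S_r$ is thin and $\ul E(S_r)=\ul E(\N_w^r)^{\Sigma_r}$.

Let $A$ be the presheaf of free commutative monoids on $\N_w$. Let $A'=\coprod_rS_r$ be the coproduct of the representable presheaves, which is a monoid under addition. Then
\[
\Q[A]=\bigoplus_r\Q[\N_w^r]_{\Sigma_r}\longrightarrow\bigoplus_r\Q[S_r]=\Q[A']
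\]
is a map of projectives which induces an isomorphism on $\operatorname{Hom}(-,\ul E)$. It is thus an $\cO$-equivalence. By Lemma \ref{Lem:Null}, so are its tensor powers, and so is $\Q[B^jA]\to\Q[B^jA']$. By \eqref{Eq:Stable}, the same holds for $A^{\mathrm{gp}}\otimes\Q\to A'^{\,\mathrm{gp}}\otimes\Q$.

Now $A^{\mathrm{gp}}=\Z[\N_w]$. Splitting a sequence into positive and negative parts gives $A'^{\,\mathrm{gp}}=\Z\oplus D'_w$, where the first summand records $r$. The element $[\infty]$ maps to $(1,0)$, and we divide by it.

\emph{Step 2: the presheaf $(D_w/D'_w)\otimes\Q$ is null.}
The truncation $(n,d)\mapsto d\cdot1_{\ge n}$ is a Lipschitz map $\N_w\times\Z^\N\to\Z^\N$. It is additive in $d$ and preserves $D'_w$. It therefore defines $H\colon P_w\otimes K\to K$ for $K=(D_w/D'_w)\otimes\Q$. Since $d\cdot1_{\ge n}-d\cdot1_{\ge n+1}=d_ne_n$ lies in $D'_w$, we have $H\circ((1-\sigma)\otimes1)=0$. Telescoping shows that $\mathrm{id}_K=H([0]\otimes-)$ induces zero on $\Ext^*(K,\ul E)$.

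\emph{Step 3: binary expansion.}
By Steps 1 and 2 and the second property of $\sigma$, the element $e_0$ gives an $\cO$-equivalence from $\Q$ to the cone of $1-2\sigma$ on $D_w\otimes\Q$. Passing to the colimit, the same holds for $D=\bigcup_wD_w$. It remains to show that
\[
0\to D\xrightarrow{1-2\sigma}D\xrightarrow{\ \theta\ }\ul\R\to0,\qquad\theta(d)=\sum_n2^{-n}d_n,
\]
is exact. The function $\theta(d)$ is rapid because $2^{-n}=O(w(n)^{-i})$ for all $i$. A uniformly bounded $d\colon Z\to\Z^\N$ lies in $D(Z)$ exactly when each $d_n$ is constant on balls of some radius $r_n\le1$ with $\log(1/r_n)=o(n)$.

Clearly $1-2\sigma$ is injective and $\theta\circ(1-2\sigma)=0$. If $\theta(d)=0$, then
\[
a_n:=\sum_{i\le n}2^{n-i}d_i=-\sum_{i>n}2^{n-i}d_i
\]
is integral and uniformly bounded, and it depends only on $d_0,\dots,d_n$. So $a\in D(Z)$ and $(1-2\sigma)a=d$.

Finally, let $x\in\ul\R(Z)$. Let $r_n\le 1$ be the largest power of $2$ such that $x$ varies by at most $2^{-n}$ on balls of radius $r_n$. Rapidity gives $\log(1/r_n)=o(n)$. Choose integer-valued functions $a_n$, constant on these balls, with $|a_n-2^nx|\le2$. Put $d_0=a_0$ and $d_n=a_n-2a_{n-1}$. Then $|d_n|\le6$ for $n\geq1$, so $d\in D(Z)$, and $\theta(d)=\lim2^{-n}a_n=x$.
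\end{proof}

\begin{prop}\label{Prop:Tensor}
For $X\in\Cart$, multiplication $\ul{C^\infty(X)}\otimes\ul F\to\ul{C^\infty(X,F)}$ is an $\cO$-equivalence on $\Thin$.
\end{prop}
\begin{proof}
Take $w(n)=n+1$, omit it from the notation, and put $s=s(\R)$. We first show that multiplication $\phi\colon\ul s\otimes\ul F\to\ul{s(F)}$ is an $\cO$-equivalence.

Fix $\epsilon\in s$ with all $\epsilon_n>0$. It acts by multiplication on $s$ and on $s(F)$, compatibly with $\phi$. Define
\[
g\colon P\otimes\ul{s(F)}\to\ul s\otimes\ul F,\qquad[n]\otimes a\mapsto\epsilon_ne_n\otimes a_n .
\]
Both factors are rapid, the second by \eqref{Eq:Exp}. Put $\psi=\sum g$. The map $\phi g$ telescopes by means of $[n]\otimes a\mapsto\epsilon a\cdot1_{\ge n}$, so $\phi\psi=\epsilon$.

For the other composite, consider the two maps $\ul s\otimes\ul\R\otimes\ul F\to\ul s\otimes\ul F$ which multiply the scalar into the first and into the last factor. Both are left inverse to $a\otimes f\mapsto a\otimes1\otimes f$, which is an $\cO$-equivalence by Proposition \ref{Prop:Digits}. They therefore agree after localization. Precomposing with $[n]\otimes a\otimes f\mapsto\epsilon_ne_n\otimes a_n\otimes f$, we see that $g\circ(1\otimes\phi)$ agrees with
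\[
[n]\otimes a\otimes f\mapsto\epsilon_na_ne_n\otimes f.
\]
This map telescopes as before, so $\psi\phi=\epsilon$.

Thus $\epsilon$ annihilates the kernel and cokernel of $\phi^*$ on $\Ext^*(-,\ul E)$. If $K$ is the cone of $\phi$, then $\epsilon^2$ annihilates $\Ext^*(K,\ul E)$. Every positive element of $s$ is the square of another, so all of them annihilate $\Ext^*(K,\ul E)$.

Order the positive elements of $s$ by declaring $\epsilon<\epsilon'$ if $\epsilon/\epsilon'\in s$. This set is directed, since $\sqrt{\epsilon+\epsilon'}$ is an upper bound for $\epsilon$ and $\epsilon'$. For any Fr\'echet space $F'$ we have $s(F')=\bigcup_\epsilon\epsilon\cdot s(F')$, because countably many rapidly decreasing sequences are dominated, up to constants, by a single one. Apply this to $F'=\ul\R(Z)$ and $F'=\ul F(Z)$. It shows that $K$ is the directed colimit of copies of $K$ along multiplication by the sequences $\epsilon/\epsilon'$. The resulting inverse system of $\Ext$ groups has zero transition maps, so all its derived limits vanish. The first-quadrant spectral sequence of the colimit now shows that $K$ is null.

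Next, $s(F')^\N$ is the directed union of the subspaces $\lambda\cdot s(s(F'))$, where $\lambda$ runs through all positive sequences and scales the outer index. Enumerating $\N^2$ by diagonals gives $s(s(F'))\cong s(F')$, naturally in $F'$. So $\ul{s^\N}\otimes\ul F\to\ul{s(F)^\N}$ is a directed colimit of copies of $\phi$. Finally, a partition of unity and Fourier series exhibit $C^\infty(X,F)$ as a retract of $s(F)^\N$, naturally in $F$.
\end{proof}

\subsection{Extending forms to families}
We now show that passing from $\Cart$ to $\Fam$ does not change the $\Ext$ groups of $\Om^1$. Recall that a $C^\infty$-ring $B$ is a product-preserving functor $\R^m\mapsto B^m$ on $\Cart$, and that its quotient by any ideal is again a $C^\infty$-ring \cite{MR}. For a presheaf $K$ of vector spaces on $\Cart$, set
\[
\bL K(B)=\hocolim_{C^\infty(\R^m)\to B}K(\R^m).
\]
This is the derived tensor product over $\Cart$ of $K$ with $\R^m\mapsto B^m$. It therefore commutes with filtered colimits in $B$. For the same reason, $\bL K(B)\simeq K(N^\bullet)$ whenever $N^\bullet$ is a cosimplicial object of $\Cart$ such that $C^\infty(N^\bullet)$ is a simplicial resolution of $B$.

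The next lemma is the standard computation of the cotangent complex of a hypersurface. Let $N\in\Cart$ and $A=C^\infty(N)$, and let $\varphi\in A$ be a non-zero-divisor. Put $N^{[n]}=N\times\R^n$, with points $(y,t_1,\dots,t_n)$ and the conventions $t_0=\varphi(y)$, $t_{n+1}=0$. The $i$-th coface repeats $t_i$, and the codegeneracies omit one of $t_1,\dots,t_n$.

\begin{lemma}\label{Lem:Hyper}
The simplicial ring $C^\infty(N^{[\bullet]})$ is a resolution of $A/\varphi$, and
\[
\bL\Om^1(A/\varphi)\simeq\big(A/\varphi\xrightarrow{\ d\varphi\ }\Om^1(N)/\varphi\big),
\]
in degrees $1$ and $0$. A smooth map $g\colon N'\to N$ with $g^*\varphi=u\varphi'$ acts on homology by $u\,g^*$ in degree $1$ and by $g^*$ in degree $0$.
\end{lemma}
\begin{proof}
Define $\widetilde N^{[n]}=N^{[n]}\times\R$ in the same way, but with $t_{n+1}=t$ a free variable. This is the d\'ecalage of $N^{[\bullet]}$. It is thus cosimplicially homotopy equivalent to $N$, which maps in by $y\mapsto(y,\varphi(y),\dots,\varphi(y))$. Hence $\cO(\widetilde N^{[\bullet]})\simeq A$ and $\Om^1(\widetilde N^{[\bullet]})\simeq\Om^1(N)$, with $t$ corresponding to $\varphi$.

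Both $t$ and $\varphi$ are non-zero-divisors. With Hadamard's lemma this gives
\[
\cO(N^{[\bullet]})=\cO(\widetilde N^{[\bullet]})/t\simeq A/\varphi,\qquad\Om^1(\widetilde N^{[\bullet]})/t\simeq\Om^1(N)/\varphi.
\]
The formula follows from the exact sequence
\[
0\to\cO(N^{[\bullet]})\,dt\to\Om^1(\widetilde N^{[\bullet]})/t\to\Om^1(N^{[\bullet]})\to0.
\]
For the last claim, use the cosimplicial maps $(y,t_i)\mapsto(g(y),u(y)t_i)$. They pull $dt$ back to $u\,dt$ modulo $t$.
\end{proof}

\begin{prop}\label{Prop:Extend}
For every $E$, there is an isomorphism $\Ext^*_{\Fam}(\Om^1_{\rel},\cO_E)\cong\Ext^*_{\Cart}(\Om^1,\cO_E)$.
\end{prop}
\begin{proof}
The derived left Kan extension of $\Om^1$ to $\Fam$ has the value $\bL\Om^1(B)$ at $(X,Z)$, where $B=\cO(X,Z)$. By adjunction, it suffices to show that the natural map $\bL\Om^1(B)\to\Om^1_{\rel}(X,Z)$ is a quasi-isomorphism. We may assume $Z\subset\{0,1\}^\N$.

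\emph{Step 1: a presentation of $B$.}
For a nondecreasing unbounded sequence $\kappa$ of positive integers, put
\[
\eta_m=3^{-(m+1)\kappa_m},\qquad i_\kappa(z)=\sum_mz_m\eta_m,\qquad Z_\kappa=i_\kappa(Z)\subset\R.
\]
If $z$ and $z'$ first differ at $m$, then $\frac12\eta_m\le|i_\kappa(z)-i_\kappa(z')|\le\frac32\eta_m$. So $i_\kappa$ is rapid and injective. Write $\kappa<\kappa'$ if $\kappa'_m/\kappa_m\to0$. This is a directed order, and for $\kappa<\kappa'$ the map $i_\kappa\circ i_{\kappa'}^{-1}$ is rapid on $Z_{\kappa'}$.

For every rapid $f\colon Z\to F$ there is a $\kappa$ such that $f\circ i_\kappa^{-1}$ is rapid on $Z_\kappa$. To see this, take increasing seminorms $\|\cdot\|_j$ defining $F$. Choose $m_1<m_2<\cdots$ such that $\|f(z)-f(z')\|_j\le3^{-(m+1)j^2}$ whenever $z,z'$ first differ at $m\ge m_j$. Then set $\kappa_m=j$ for $m_j\le m<m_{j+1}$, and $\kappa_m=1$ for $m<m_1$.

A rapid map $f$ on a compact subset of $\R$ extends to a smooth map on $\R$ whose derivatives of positive order all vanish on that subset. On a gap $(a,b)$, use $f(a)+\chi(\frac{t-a}{b-a})(f(b)-f(a))$, where $\chi$ is a fixed smooth function equal to $0$ near $0$ and to $1$ near $1$. On the two unbounded components, use constants.

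Let $A=C^\infty(X\times\R)$. Let $I_\kappa\subset A$ be the ideal of functions whose Taylor series vanish on $X\times Z_\kappa$, and put $B_\kappa=A/I_\kappa$. Evaluation along $i_\kappa$ gives $B_\kappa\to B$. By the last two paragraphs, every element of $B$ comes from some $B_\kappa$.

For $\kappa<\kappa'$, extend $i_\kappa\circ i_{\kappa'}^{-1}$ as above to $\tau\colon\R\to\R$. Define $B_\kappa\to B_{\kappa'}$ by $f(x,t)\mapsto f(x,\tau(t))$. The Taylor series of the result at $(x,i_{\kappa'}(z))$ is that of $f(-,i_\kappa(z))$ at $x$, with no dependence on $t$. So these maps form a direct system over $B$, and each of them kills the kernel of $B_\kappa\to B$. Therefore $B=\operatorname{colim}B_\kappa$.

\emph{Step 2: the complex $\bL\Om^1(B_\kappa)$.}
We use Tougeron's lemma \cite[Ch.~V, Lemme 2.4]{Tou}. Let $I$ be the ideal of smooth functions on $\R^n$ with vanishing Taylor series on a closed set $S$. The lemma says that any finitely many elements of $I$ lie in $\varphi I$, for some $\varphi\in I$ which is positive off $S$.

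For $S=X\times Z_\kappa$, which is nowhere dense, such functions $\varphi$ are non-zero-divisors, and $B_\kappa$ is the filtered colimit of the rings $A/\varphi$. Given $\varphi$, two applications of the lemma produce $\varphi'$ with $\varphi\in(\varphi'^2)$. By Lemma \ref{Lem:Hyper}, the map $A/\varphi\to A/\varphi'$ then induces zero on $H_1\bL\Om^1$. Also $d\varphi\in I_\kappa\Om^1$. Hence
\[
\bL\Om^1(B_\kappa)\simeq B_\kappa\,dt\oplus\bigoplus_iB_\kappa\,dx_i ,
\]
concentrated in degree $0$.

\emph{Step 3: the colimit.}
The transition maps fix each $dx_i$ and send $dt$ to $\tau'(t)\,dt=0$. So $\bL\Om^1(B)\simeq\bigoplus_iB\,dx_i=\Om^1_{\rel}(X,Z)$.
\end{proof}

\begin{prop}\label{Prop:Linear}
The presheaf $\Om^1$ is null on $\Cart$.
\end{prop}
\begin{proof}
On $\Fam$, put $C_n(X,Z)=\ul{C^\infty(X^{n+1})}(Z)$. In the composition
\[
\Q\longrightarrow\cO^{\otimes(n+1)}\longrightarrow C_n
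\]
the first map is an $\cO$-equivalence by Lemmas \ref{Lem:QO} and \ref{Lem:Null}(1). So is the second, by Proposition \ref{Prop:Tensor} and Lemma \ref{Lem:Null}. With the Hochschild simplicial structure on $C_\bullet$, it follows that $\Q\to C_\bullet$ is an $\cO$-equivalence.

We now use Connes' smooth Hochschild--Kostant--Rosenberg theorem \cite{Con,Pfl}. It says that the natural map
\[
C^\infty(X^{\bullet+1})\to\bigoplus_j\Om^j(X)[j],\qquad f_0\otimes\dots\otimes f_j\mapsto\tfrac1{j!}f_0\,df_1\wedge\dots\wedge df_j,
\]
is a quasi-isomorphism. For $X=\R^m$ it is a continuous chain homotopy equivalence. Indeed, the completed bar complex and the Koszul complex of the functions $x_i-y_i$ are both continuously split resolutions of $C^\infty(X)$ by topologically free $C^\infty(X\times X)$-modules.

The map thus remains a quasi-isomorphism after taking rapid maps from $Z$, and $C_\bullet\simeq\bigoplus_j\Om^j_{\rel}[j]$. So $\Om^1_{\rel}[1]$ is a retract of the cone of $\Q\to C_\bullet$, and is null. Now apply Proposition \ref{Prop:Extend}.
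\end{proof}

\subsection{Proof of the vanishing theorem}
From now on all presheaves are on $\Cart$. For a simplicial presheaf $\cX$, write $H^q(\cX;\cO_E)=\Ext^q(\Q[\cX],\cO_E)$. We have
\[
H^q(\cX\times\R^a;\cO_E)=H^q(\cX;\cO_{C^\infty(\R^a,E)}).
\]
Continuous linear operators on $C^\infty(\R^a,E)$ act on these groups and commute with pullback in $\cX$. So classes can be differentiated and integrated in real parameters, and the identities of calculus hold. We denote pullback by substitution of variables.

\begin{prop}\label{Prop:Functions}
For $V=\Om^1\otimes W$ and $q>0$, we have $H^q(V;\cO_E)=0$.
\end{prop}
\begin{proof}
For a simplicial $\cO$-module $K$, define an operator $\Pi$ on $H^q(V\times K;\cO_E)$ by
\[
(\Pi c)(y,v)=\partial_s\big|_{s=0}\,c(y,sv).
\]
It is idempotent, since $\partial_s\partial_tf(st)|_{s=t=0}=f'(0)$. Let $h^q(K)$ be its image. On $K_1\oplus K_2$, the chain rule gives
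\[
(\Pi c)(y,v_1,v_2)=(\Pi c)(y,v_1,0)+(\Pi c)(y,0,v_2).
\]
So $h^q$ is an additive functor.

The operator $\Pi$ is defined on derived sections, naturally in $K$. It therefore acts on the spectral sequence
\[
E_1^{n,q}=H^q(V\times K^n;\cO_E)\Longrightarrow H^{n+q}(V\times BK;\cO_E).
\]
By additivity, its image on the $E_2$-page is $h^q(K)$ in the column $n=1$ and zero elsewhere. Hence $h^q(K)\cong h^{q+1}(BK)$, and $h^q(V)\cong h^{q+j}(B^jV)$. For $j>q$, \eqref{Eq:Stable} gives
\[
H^{q+j}(V\times B^jV;\cO_E)=H^{q+j}(V;\cO_E)\oplus\Ext^q(\Q[V]\otimes V,\cO_E).
\]
The operator $\Pi$ kills the first summand. The second vanishes by Proposition \ref{Prop:Linear} and Lemma \ref{Lem:Null}. So $h^q(V)=0$.

Now let $c\in H^q(V;\cO_E)$. Applying $\Pi$ to $c(y+v)$ gives $\partial_s|_{s=0}\,c(y+sv)=0$. Substituting $y=tv$ gives $\partial_t\,c(tv)=0$ on $V\times\R$. Integrating over $[0,1]$, we find $c(v)=c(0)$, which is zero for $q>0$.
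\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Vanishing}]
Call a presheaf \emph{linear} if it has the form $\cX=(\Om^1\otimes W)\times U$, with $W$ and $U$ finite-dimensional vector spaces. We show by induction on $k$ that $H^q(\cX;\Om^k)=0$ for all linear $\cX$ and all $q>0$. The case $k=0$ is Proposition \ref{Prop:Functions} with $E=C^\infty(U)$. Let $k\geq1$.

\emph{Step 1: passing to tangent bundles.}
Let $T\colon\Cart\to\Cart$ be the tangent functor. There is a natural map
\[
\iota\colon\Om^k(X)\to\Om^{k-1}(TX),\qquad(\iota\omega)_{(x,v)}=\omega_x(v,\pi_*-,\dots,\pi_*-).
\]
It has a natural left inverse. Given $\beta\in\Om^{k-1}(TX)$, evaluate $d\beta$ along the zero section on one vertical vector and $k-1$ vectors tangent to the zero section, and then antisymmetrize. So $H^q(\cX;\Om^k)$ embeds in
\[
\mathcal H^q:=\Ext^q(\Q[\cX],\Om^{k-1}\circ T).
\]
Let $\rho_\lambda$ denote the operators induced by multiplying tangent vectors by $\lambda$. Since $\rho_{1/2}\,\iota=\frac12\iota$, it suffices to show that $\rho_{1/2}-\frac12$ is injective on $\mathcal H^q$ for $q>0$.

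\emph{Step 2: the adjoint of $T$.}
A map $Y\to TX$ is the same as a map of $C^\infty$-rings $C^\infty(X)\to C^\infty(Y\times\R)/\xi^2$, where $\xi$ is the coordinate on $\R$. So the derived left adjoint of $-\circ T$ sends $K$ to $Y\mapsto\bL K(C^\infty(Y\times\R)/\xi^2)$. Apply Lemma \ref{Lem:Hyper} with $N=Y\times\R$ and $\varphi=\xi^2$. We obtain
\[
\mathcal H^q\cong H^q(\cX'_\bullet;\Om^{k-1}),\qquad\cX'_n(Y)=\cX(Y\times\R\times\R^n).
\]
Here $\rho_\lambda$ is induced by the cosimplicial map $(y,\xi,t_i)\mapsto(y,\lambda\xi,\lambda^2t_i)$. Accordingly, give $\xi$ and $d\xi$ weight $1$, and give $t_i$ and $dt_i$ weight $2$.

By Lemma \ref{Lem:Scaling}, the simplicial vector space $\cX'_\bullet(Y)$ splits, naturally in $Y$, as the sum of its part $\cX''_\bullet(Y)$ of weights at most $3$ and a complement. The operator $\prod_{j\le3}(\rho_{1/2}-2^{-j})$ is invertible on the complement. By Lemma \ref{Lem:Hyper} it kills the homology of $\cX'_\bullet(Y)$, since the weights there are at most $2$ in degree $0$ and at most $3$ in degree $1$. The complement is therefore acyclic, and we may replace $\cX'_\bullet$ by $\cX''_\bullet$.

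\emph{Step 3: weight one.}
A section of $\cX''_n$ over $Y$ is a polynomial of bounded degree in $\xi,t_i,d\xi,dt_i$, whose coefficients are functions and 1-forms on $Y$. So $\cX''_n=(\Om^1\otimes W_n)\times U_n$ is linear, with $W_n$ and $U_n$ graded by weight. By induction and Theorem \ref{Thm:FH}, $\mathcal H^*$ is the cohomology of the cosimplicial vector space
\[
C^n=\big(\Lambda W_n^*\otimes SW_n^*\otimes\Om^*(U_n)\big)^{k-1}.
\]
Lemma \ref{Lem:Scaling} splits $C^\bullet$ into its part $C^\bullet_1$ of weight one and a complement on which $\rho_{1/2}-\frac12$ is invertible. The space $C^n_1$ involves only the parts of $W_n$ and $U_n$ of weights $0$ and $1$. These parts do not involve the $t_i$, so they are simplicially constant. Thus $C^\bullet_1$ is a constant cosimplicial space, and has no cohomology in positive degrees. This completes the induction.

Finally, let $N$ be any manifold and choose a good open cover of it. By the linear case and Theorem \ref{Thm:FH}, the groups in the theorem are the \v Cech cohomology groups of this cover with coefficients in $(\Lambda W^*\otimes SW^*\otimes\Om^*_N)^k$. They vanish in positive degrees by a partition of unity.
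\end{proof}

\section{Applications}\label{Sec:Appl}

\subsection{Curvature}
Let $\Om^n_G(M)_\Z$ be the group of closed equivariant $n$-forms whose class in $H^n(\cQ(M);\R)=H^n_G(M;\R)$ comes from $H^n_G(M;\Z)$. Theorem \ref{Thm:Main} and the long exact sequence of \eqref{Eq:Triangle} give the following existence and uniqueness statement.

\begin{cor}\label{Cor:Curv}
For every Lie group $G$, every $G$-manifold $M$ and every $p\geq0$, the equivariant curvature fits into an exact sequence
\[
0\to H^{p+1}_G(M;\R/\Z)\to\pi_0\,\GGrb^p_{p+1}(M)\to\Om^{p+2}_G(M)_\Z\to0.
\]
\end{cor}

\subsection{Cohomology with coefficients in forms}

\begin{thm}\label{Thm:Hodge}
For every Lie group $G$ and every $G$-manifold $M$,
\[
H^q(\En G\times_GM;\Om^k)\cong\bigoplus_{2a+b=k}H^q_{\sm}\big(G;S^a\fg^*\otimes\Om^b(M)\big).
\]
In particular, $H^q(\Bn G;\Om^{2a})\cong H^q_{\sm}(G;S^a\fg^*)$ and $H^q(\Bn G;\Om^{2a+1})=0$. If the action on $M$ is proper, then $H^q(\En G\times_GM;\Om^k)=0$ for $q>0$.
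\end{thm}
\begin{proof}
The projection $G\times M\to M$ is a $G$-cover for the diagonal action. Each term $G^{n+1}\times M$ of its \v Cech nerve is equivariantly of the form $G\times N$. By Lemma \ref{Lem:Sheaf} and Theorems \ref{Thm:FH} and \ref{Thm:Vanishing}, the left side is the cohomology of
\[
\bigoplus_{2a+b=k}\big(S^a\fg^*\otimes\Om^b(G^{\bullet+1}\times M)\big)^G .
\]
Before taking invariants, each summand is a resolution of $S^a\fg^*\otimes\Om^b(M)$ by coinduced modules $C^\infty(G,E)$. It is continuously split by inserting $e\in G$. The invariants of such a resolution compute smooth group cohomology \cite{HM}.

For a proper action, take a smooth cutoff function $\chi$ on $M$, so that $\int_Gg\cdot\chi\,dg=1$ for a left Haar measure. As in \cite{Cra}, the operator $f\mapsto\int_G(g\cdot\chi)f(g,-,\dots,-)\,dg$ contracts the homogeneous cochains in positive degrees.
\end{proof}

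The groups on the right are those which appear in Getzler's model of equivariant cohomology for non-compact groups \cite{Get}; see also \cite{KT}. Theorem \ref{Thm:Hodge} interprets them on the differential quotient stack, as \cite{FH} does for the Cartan--Weil model.

\subsection{The Dixmier--Douady class}
The connecting map of $0\to\Z\to\Om^0\to S^1\to0$ assigns to an equivariant $p$-gerbe a class in $H^{p+2}_G(M;\Z)$. Together with Corollary \ref{Cor:Curv}, the next result extends both exact sequences in the character diagram of \cite{PR} to proper actions and to all degrees.

\begin{cor}\label{Cor:DD}
Suppose $G$ acts properly on $M$. Then $\pi_0\,\GGrb^p_k(M)\cong H^{p+2}_G(M;\Z)$ for $k\le p$, and there is an exact sequence
\[
0\to\frac{\Om^{p+1}_G(M)}{\Om^{p+1}_G(M)_\Z}\to\pi_0\,\GGrb^p_{p+1}(M)\to H^{p+2}_G(M;\Z)\to0.
\]
\end{cor}
\begin{proof}
Use Theorem \ref{Thm:Main} and the long exact sequence on $\cQ(M)$ of
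\[
0\to\Z\to(\Om^0\to\dots\to\Om^k)\to\cD(k)\to0.
\]
By Theorem \ref{Thm:Hodge}, the hypercohomology of the middle term is the cohomology of $\Om^0_G(M)\to\dots\to\Om^k_G(M)$. It vanishes above degree $k$, and in degree $k$ it equals $\Om^k_G(M)/d_G\Om^{k-1}_G(M)$. The same theorem shows that $\Om^*_G(M)$ computes $H^*_G(M;\R)$. So the image of $H^k_G(M;\Z)$ in this quotient consists of the classes of the forms in $\Om^k_G(M)_\Z$.
\end{proof}

\begin{example}\label{Ex:Heis}
Properness cannot be dropped from Corollary \ref{Cor:DD}. Let $G=\R^2$ and $M=\pt$. Since $BG$ is contractible, Theorems \ref{Thm:Bundle} and \ref{Thm:Hodge} and the van Est isomorphism give
\[
\pi_0\,\GBGrb_0(\pt)\cong H^2(\Bn G;\Om^0)\cong H^2_{\sm}(\R^2;\R)\cong\R,
\]
although $H^3_G(\pt;\Z)=0$. These are the gerbes defined by the Heisenberg extensions of $\R^2$. On the other hand $\Om^3_G(\pt)=0$, so $\pi_0\,\GBGrb_2(\pt)=0$ by Corollary \ref{Cor:Curv}. Thus no non-trivial equivariant gerbe in this family admits a full equivariant connection.
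\end{example}

\end{document}
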